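\documentclass[a4paper,10pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{a4wide}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{\textsc{Theorem}}
\newtheorem{maincor}{\textsc{Corollary}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\tSp}{\widetilde{\mathrm{Sp}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\kf}{\mathsf k}
\newcommand{\one}{\mathbf 1}
\newcommand{\cY}{\mathcal Y}
\newcommand{\iCLM}{\mu^{\scriptscriptstyle\mathrm{CLM}}}
\newcommand{\ispec}{\mathrm i_{\mathrm{spec}}}
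\newcommand{\irs}{\mathrm i_{\mathrm{spec}}^{\mathrm{rel}}}
\DeclareMathOperator{\spfl}{sf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Index theory for heteroclinic orbits of Hamiltonian systems\\
without hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The spectral flow formula of Hu and Portaluri for heteroclinic, homoclinic and
halfclinic orbits of Hamiltonian systems requires hyperbolic restpoints. We remove
this hypothesis. The orbit may be degenerate, and it may be asymptotic to arbitrary
restpoints or periodic orbits, with any Jordan structure.

The linearised operator is then no longer Fredholm, and we define its spectral flow
as a limit of the usual trace integrals. We prove that the limit exists and is
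computed by a real-valued Maslov index of the linearised flow, also for families
whose limit systems pass through bifurcations. The decay condition is a finite
moment of order $m-1$, where $m$ is the size of the largest non-hyperbolic Jordan
block. For every non-hyperbolic limit system we show that no smaller weight suffices.
\end{abstract}
\tableofcontents

\section*{Introduction}

Many connecting orbits of Classical Mechanics have a limit which is not hyperbolic.
Loops to a saddle-centre, such as a collinear Lagrange point, are one example.
Connections between non-constant periodic orbits of an autonomous system are
another, since such orbits always have the Floquet multiplier $1$.

For hyperbolic limits there is a well developed index theory. After the work of Chen
and Hu \cite{CH07} and of Waterstraat \cite{Wat15} on homoclinic orbits, Hu and
Portaluri \cite[Theorem 1]{HP17} proved that a family $w_\lambda$ of heteroclinic
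orbits between hyperbolic restpoints satisfies
\begin{equation}\label{eq:HP}
-\spfl(A_\lambda;\lambda\in[0,1])=\iota(w_1)-\iota(w_0)
+\iCLM\big(E^s_\lambda(+\infty),E^u_\lambda(-\infty);\lambda\in[0,1]\big),
\end{equation}
and that similar formulas hold on half-lines. Here $A_\lambda$ is the linearised
operator, $\iCLM$ is the Maslov index of \cite{CLM94}, and
$\iota(w)=-\iCLM(E^s(\tau),E^u(-\tau);\tau\geq0)$ is built from the stable and
unstable subspaces along $w$. This theory has since been extended to Hilbert spaces
\cite{Wat18}, to the Morse index of Lagrangian systems \cite{HPWX20}, and to singular
Sturm--Liouville systems with varying domains \cite{HPW25,HPW26}. Related eigenvalue
counts in spectral gaps are given in \cite{HS20,Fel26}. The spectral flow formulas in
these papers concern Fredholm operators. For Schr\"odinger operators, the Morse index
formula of \cite{HLS16} allows zero to be the bottom of the essential spectrum.

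When a limit system is not hyperbolic, zero lies in the essential spectrum, often in
its interior, and the stable and unstable subspaces need not be Lagrangian. The terms
of \eqref{eq:HP} then lose their meaning. In this paper we extend both sides and
prove that they remain equal.

The first ingredient is the \emph{spectral shift measure}, in the form given by
Birman and Solomyak \cite{BS75}. In a spectral gap its density is the spectral flow,
up to sign (cf.\ \cite{ACS07}). The idea of using its one-sided values at zero as an
index of a non-Fredholm problem comes from the theory of the Witten index (cf.\
\cite{CLPS21} and references therein). Its expression by a finite determinant is of
Jost--Pais type (cf.\ \cite{GLM07}). Its jump at a threshold is the subject of
Levinson's theorem. We refer to \cite{AW12,BFNS22} for matrix Schr\"odinger operators
with a first moment, where half-bound states count $1/2$, to Yafaev \cite{Yaf08} for
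fourth order operators, where the weights $1/4$ and $3/4$ appear, and to
\cite{ACLR26} for a formulation by the spectral flow of scattering matrices. What we
need is the value at zero as well as the jump, for every Jordan structure, and in
terms of the linearised flow without spectral parameter.

The second ingredient is the classical description of the \emph{Maslov index} as the
boundary value of an argument on the Siegel disc (cf.\ \cite{CO01}). It allows us to
replace the stable and unstable subspaces by complex Lagrangian subspaces. To connect
the two sides we compare the system with spectral parameter $z$ and the linearised
system up to a time of order $|z|^{-1/m}$. Matching the spectral parameter with a
length scale in this way is an idea from subordinacy theory \cite{JL99}.

Section \ref{sec:main} introduces the indices and states the results. Section
\ref{sec:prel} contains the properties of the Maslov index and of the spectral shift
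that we use. The main results are proved in Section \ref{sec:proof}.

\section{Setting of the problem and main results}\label{sec:main}

Let $w$ solve $w'=J\nabla H(t,w)$ in $\R^{2n}$, where
$J=\left(\begin{smallmatrix}0&-I\\ I&0\end{smallmatrix}\right)$, and put
$B(t)=D^2H(t,w(t))$. Everything below depends only on the linearised system
\begin{equation}\label{eq:lin}
u'=JB(t)u,
\end{equation}
and $B$ may be any bounded measurable function with real symmetric values. We are
given two continuous periodic functions $B^\pm$ with real symmetric values, the
\emph{limit systems}. They are the Hessians along the restpoints or periodic orbits
that $w$ approaches as $t\to\pm\infty$, and they may be constant. We set
\[
B^\infty=B^-\one_{(-\infty,0)}+B^+\one_{[0,+\infty)},\qquad V=B-B^\infty .
\]
Let $m^\pm$ be the size of the largest Jordan block of the monodromy matrix of
$u'=JB^\pm u$ with an eigenvalue on the unit circle. For constant $B^\pm$ this is the
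size of the largest Jordan block of $JB^\pm$ on the imaginary axis. If there is no
such block, the limit system is \emph{hyperbolic} and we put $m^\pm=1$. Our
assumption is the following.
\begin{itemize}
\item[\bf(M)] $V(t)\to0$ as $|t|\to\infty$, and
$\displaystyle\int_0^\infty(1+t)^{m^\pm-1}|V(\pm t)|\,dt<\infty$.
\end{itemize}
In the \emph{halfclinic} case $t$ ranges over $[0,+\infty)$, only $B^+$ is given, and
we impose $u(0)\in L$ for a Lagrangian subspace $L$. The reflection
\begin{equation}\label{eq:refl}
u(t)\longmapsto\operatorname{diag}(I,-I)\,u(-t)
\end{equation}
exchanges the two ends, so the half-line $(-\infty,0]$ needs no separate treatment.
We denote by $A_B=-J\frac d{dt}-B$ the selfadjoint operator in $L^2$ with domain
$W^{1,2}$, subject to $u(0)\in L$ in the halfclinic case.

\subsection{The spectral index}

For $\phi\in C_c^\infty(\R)$ the operator $\phi(A_B)$ has a bounded continuous
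kernel. Let $\rho_\phi(B)$ be its diagonal, which is a matrix function of $t$. We put
$\phi_\eps(x)=\eps^{-1}\phi(x/\eps)$, and we call $\phi$ a \emph{left mollifier} if it
is supported in $(-\infty,0)$ and has integral $1$. If $\lambda\mapsto B_\lambda$ is
$C^1$ in $L^\infty$ and all the $A_{B_\lambda}$ are Fredholm, then for every left
mollifier and all small $\eps>0$
\begin{equation}\label{eq:sf}
-\spfl(A_{B_\lambda};\lambda\in[0,1])
=\int_0^1\!\!\int\tr\big(\dot B_\lambda\,\rho_{\phi_\eps}(B_\lambda)\big)\,dt\,d\lambda
\end{equation}
(cf.\ Subsection \ref{ss:ssf}). The right-hand side makes sense without the Fredholm
property as soon as $\dot B_\lambda$ is integrable.

\begin{defn}\label{def:spec}
The \emph{spectral shift measure} $\xi=\xi(B^\infty,B)$ and the \emph{spectral index}
of $w$ are given by
\[
\langle\xi,\phi\rangle=\int_0^1\!\!\int\tr\big(V\rho_\phi(B^\infty+sV)\big)\,dt\,ds,
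\qquad \ispec(w)=\lim_{\eps\to0^+}\langle\xi,\phi_\eps\rangle .
\]
The \emph{relative spectral index} of a family $w_\lambda$ is
\[
\irs(w_\lambda;\lambda\in[0,1])=\lim_{\eps\to0^+}\int_0^1\!\!\int
\tr\Big(\dot B_\lambda\,\rho_{\phi_\eps}(B_\lambda)
-\dot B^\infty_\lambda\,\rho_{\phi_\eps}(B^\infty_\lambda)\Big)\,dt\,d\lambda .
\]
We say that an index \emph{exists} if the limit is finite and is the same for all
left mollifiers $\phi$.
\end{defn}

The subtracted term vanishes if the limit systems do not depend on $\lambda$. For
hyperbolic restpoints it gives the last term of \eqref{eq:HP}. If a non-hyperbolic
limit system moves, essential spectrum flows through zero, and in general only the
difference of the two terms is integrable.

\subsection{The geometrical index}

For $z\in\C$ let $\gamma_z$ and $\gamma^\infty_z$ be the fundamental matrices of
\begin{equation}\label{eq:z}
u'=J(B+z)u\qquad\text{and}\qquad u'=J(B^\infty+z)u
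\end{equation}
which equal $I$ at $t=0$. We put $\kappa_z=\gamma_z^{-1}\gamma_z^\infty$. We regard
$\kappa_0$ as a path in the universal cover $\tSp$ of $\Sp=\Sp(2n,\R)$, with
$\kappa_0(0)=1$.

\paragraph{Weights.}
Fix one of the two ends. Choose a period $p$ of $B^\pm$ such that
$M=\gamma_0^\infty(\pm p)$ has no negative eigenvalue; a suitable multiple of any
period will do. Let $E^s,E^c,E^u\subset\R^{2n}$ be the spectral subspaces of $M$ for
the eigenvalues inside, on and outside the unit circle. Let $N$ be the nilpotent part
of $p^{-1}\log M$ on $E^c$. We take a basis of $\R^{2n}$ made of bases of $E^s$ and
$E^u$ and of Jordan chains $x,Nx,\dots,N^{k-1}x$, and we assign the \emph{weights}
\begin{equation}\label{eq:weights}
1\ \text{ on }E^s,\qquad \frac{2j+1-k}{k}\ \text{ to }N^jx,\qquad -1\ \text{ on }E^u .
\end{equation}
Let $F_r^\pm$ (resp.\ $F^\pm_{>r}$) be the span of the basis vectors of weight
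$\geq r$ (resp.\ $>r$). This flag does not depend on the basis (Lemma
\ref{lem:model}). Let $U^\pm\subset\tSp$ be the closed connected subgroup whose Lie
algebra consists of the Hamiltonian matrices $\beta$ with
\[
\beta F_1^\pm\subset F_1^\pm\qquad\text{and}\qquad
\beta F_r^\pm\subset F_{>r}^\pm\quad\text{for }|r|<1 .
\]
For a hyperbolic end, $\tSp/U^\pm$ is the universal cover of the Lagrangian
Grassmannian. For a semisimple elliptic end, $U^\pm$ is trivial.

\paragraph{The Maslov index.}
For $z\in\C_+=\{\Im z>0\}$ let $Z(z)$ (resp.\ $Y(z)$) be the space of initial values
of the solutions of $u'=J(B^\infty+z)u$ that decay at $+\infty$ (resp.\ $-\infty$).
These $n$-dimensional subspaces of $\C^{2n}$ depend only on the limit systems. In the
halfclinic case we put $Y(z)=L\otimes\C$ and $F^-_r=L$ for $-1<r\leq1$.

We use the same letter for a subspace and for a $2n\times n$ frame of it. An element
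$g\in\tSp$ is represented by a path $g_s$ in $\Sp$ starting at $I$. The determinant
$\det(Y|g_sZ)$ does not vanish (Subsection \ref{ss:maslov}), and we set
\begin{equation}\label{eq:mu}
\mu(g;Y,Z)=-\frac1\pi\,\Delta_{s\in[0,1]}\arg\det(Y\,|\,g_sZ),\qquad
\nu(g)=\int_0^1\dim\big(F_r^-\cap gF_r^+\big)\,dr .
\end{equation}
Here $\Delta\arg$ is the increment of a continuous determination of the argument.

\begin{prop}\label{prop:def}
Assume {\rm(M)}.
\begin{enumerate}
\item[\rm(a)] As $t\to\pm\infty$, the coset $\kappa_0(t)U^\pm$ converges in
$\tSp/U^\pm$ to a coset $\Gamma^\pm U^\pm$.
\item[\rm(b)] Let $\Gamma=(\Gamma^-)^{-1}\Gamma^+$, where $\Gamma^-=1$ in the
halfclinic case. There is $\iota\in\R$ such that
\begin{equation}\label{eq:iota}
\mu\big(\Gamma;Y(z),Z(z)\big)
=\iota+\big(\nu(\Gamma)-\nu(1)\big)\Big(1-\frac{\arg z}\pi\Big)+o(1)
\qquad\text{as }z\to0\text{ in }\C_+ .
\end{equation}
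\item[\rm(c)] The numbers $\iota$ and $\nu(\Gamma)$ do not depend on the
representatives $\Gamma^\pm$.
\end{enumerate}
\end{prop}

\begin{defn}
We call $\iota(w)=\iota$ the \emph{geometrical index} and $\nu(w)=\nu(\Gamma)$ the
\emph{nullity} of $w$. We write $\nu_\infty=\nu(1)$.
\end{defn}

The orbit enters these definitions only through $\Gamma$, which is obtained from the
solutions of \eqref{eq:lin}. The parameter $z$ acts on the limit systems alone.

\subsection{Index theorems}

\begin{mainthm}{\bf(Index theorem for a single orbit)}\label{thm:1}
Let $w$ be a heteroclinic, homoclinic or halfclinic orbit satisfying {\rm(M)}, with
arbitrary limit systems. Then its spectral index exists and
\[
\ispec(w)=\iota(w).
\]
More precisely, for every $\phi\in C_c^\infty(\R)$,
\begin{equation}\label{eq:main}
\lim_{\eps\to0^+}\langle\xi,\phi_\eps\rangle
=\iota(w)\int_\R\phi+\big(\nu(w)-\nu_\infty\big)\int_0^\infty\phi .
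\end{equation}
\end{mainthm}

\begin{mainthm}{\bf(Spectral flow formula without hyperbolicity)}\label{thm:2}
Let $w_\lambda$, $\lambda\in[0,1]$, be a family of heteroclinic, homoclinic or
halfclinic orbits. Assume that $\lambda\mapsto B_\lambda^\infty$ is $C^1$ in
$L^\infty$, that $\lambda\mapsto V_\lambda$ is $C^1$ in $L^1\cap L^\infty$, and that
$w_0$ and $w_1$ satisfy {\rm(M)}. Then the relative spectral index exists and
\[
\irs(w_\lambda;\lambda\in[0,1])=\iota(w_1)-\iota(w_0).
\]
\end{mainthm}

Nothing is assumed on the spectra of the limit systems along the family. In the
halfclinic case $L$ is fixed. A $C^1$ path $L_\lambda$ is reduced to this case by a
$\lambda$-dependent orthogonal symplectic change of coordinates.

One would like to drop hyperbolicity from \cite{HP17} without asking for any rate of
convergence. The next result shows that this is impossible, and that the weight in (M)
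is optimal for each non-hyperbolic limit system.

\begin{mainthm}{\bf(Optimality of the decay condition)}\label{thm:3}
Let $B^+$ be any non-hyperbolic limit system, and let $B^-$ or $L$ be arbitrary. Let
$\varpi\geq0$ be measurable with $\varpi(t)=o(t^{m^+-1})$ as $t\to+\infty$. There is a
smooth function $v\geq0$, supported in $(0,+\infty)$, with $v(t)\to0$ and
$\int\varpi v<\infty$, such that for $B=B^\infty+vI$
\[
\limsup_{\eps\to0^+}\,\langle\xi,\phi_\eps\rangle=+\infty
\]
for every left mollifier $\phi\geq0$ which is positive on $[-\frac54,-\frac14]$.
\end{mainthm}

The integrand of $\langle\xi,\phi_\eps\rangle$ is nonnegative here, so the statement
makes sense even if $v\notin L^1$. In two cases the geometrical index is an ordinary
Maslov index.

\begin{maincor}{\bf(Hyperbolic restpoints)}\label{cor:1}
Assume {\rm(M)}, with constant hyperbolic limit systems. Then $\iota(w)$ is the
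geometrical index of \cite{HP17}, $\nu(w)=\dim\ker A_B$, and $\ispec(w)$ is the
relative Morse index of the pair $(A_{B^\infty},A_B)$. For families of such orbits,
Theorem \ref{thm:2} is formula \eqref{eq:HP} or its halfclinic version.
\end{maincor}

\begin{maincor}{\bf(Jordan blocks of even size)}\label{cor:2}
Assume {\rm(M)}, and let all Jordan blocks on the unit circle have even size. Then
$F^\pm_{>0}$ are Lagrangian. If $\nu(w)=\nu_\infty=0$, then $\ispec(w)$ is the integer
$\iCLM(\Gamma_sF^+_{>0},F^-_{>0};s\in[0,1])$.
\end{maincor}

\begin{rem}
In general the index is not an integer. For $B=(1+v(t))I$ we have
$Z(z)=\ker(J-i)$, $Y(z)=\ker(J+i)$ and $\Gamma=\exp(-J\int v)$, so that
$\iota(w)=\frac n\pi\int v$. The positive weights in \eqref{eq:weights} are $1/2$ for
$k=2$ and $1/4,\,3/4$ for $k=4$, as in the Levinson theorems quoted above.
\end{rem}

\begin{rem}
For autonomous $H$ of class $C^3$, condition (M) holds whenever $w$ converges
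exponentially. This covers all connections between periodic orbits that are
hyperbolic within their energy level. It also covers all connections between
restpoints at which $D^2H$ is definite on the centre subspace, in particular between
saddle-centres. Orbits that approach a degenerate restpoint at an algebraic rate
will in general violate (M), and we make no claim about them. For hyperbolic
restpoints, \cite{HP17} needs neither a rate nor differentiability in $\lambda$, since
all the terms of \eqref{eq:HP} are homotopy invariants.
\end{rem}

\section{Maslov index and spectral shift}\label{sec:prel}

We write $|\cdot|$ for norms of vectors and matrices, $\|\cdot\|$ for the $L^2$ norm,
and $\omega(u,v)=\langle Ju,v\rangle$. We recall that $|g^{-1}|=|g|$ for $g\in\Sp$.

\subsection{The Maslov index for complex Lagrangian subspaces}\label{ss:maslov}

The \emph{Krein form} $\kf(u)=-iu^*Ju$ on $\C^{2n}$ is invariant under $\Sp$, and it
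vanishes on the complexification of a real Lagrangian subspace. Along the solutions
of \eqref{eq:z},
\begin{equation}\label{eq:krein}
\kf(u)'=-2\Im z\,|u|^2 .
\end{equation}
An $n$-dimensional subspace is called positive, negative or nonpositive according to
the sign of $\kf$ on it. It is \emph{$c$-positive} if $\kf(u)\geq c|u|^2$ on it, where
$0<c\leq1$, and \emph{Lagrangian} if $u^TJv$ vanishes on it. The positive Lagrangian
subspaces are the spaces $h\ker(J-i)$ with $h\in\Sp$.

Let $Y$ be nonpositive and $Z$ positive. They are transversal, so $\mu(g;Y,Z)$ is
defined by \eqref{eq:mu}. Concatenation of paths gives
\begin{equation}\label{eq:cocycle}
\mu(gh;Y,Z)=\mu(g;Y,Z)+\mu(h;g^{-1}Y,Z)=\mu(h;Y,Z)+\mu(g;Y,hZ).
\end{equation}
Let $\Pi=\Pi(Y,Z)$ be the projection onto $Z$ along $Y$. If the frames move according
to $\dot Y=K_1Y$ and $\dot Z=K_2Z$, then
\begin{equation}\label{eq:dlog}
\big(\log\det(Y|Z)\big)^{\textstyle\cdot}=\tr K_1+\tr\big(\Pi(K_2-K_1)\big).
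\end{equation}

\begin{lem}\label{lem:proj}
Let $Y$ be nonpositive and let $Z$ be $c$-positive. The constants in {\rm(i)} and
{\rm(ii)} depend only on $c$ and $n$.
\begin{enumerate}
\item[\rm(i)] For $g\in\Sp$ we have $|g^{-1}\Pi(Y,gZ)g|\leq3/c$. Hence
$|\tr(\Pi(Y,gZ)K)|\leq C|g^{-1}Kg|$ for every matrix $K$.
\item[\rm(ii)] If $q$ is a complex matrix close to $I$, then
\[
\Pi(Y,qZ)=\Pi(Y,Z)+O(|q-I|),\qquad \det(Y|qZ)=\det(Y|Z)\big(1+O(|q-I|)\big).
\]
\item[\rm(iii)] Let $Y_z$ and $Z_z$, $z\in\C_+$, be holomorphic families of
nonpositive and of positive Lagrangian subspaces. Then $z\,\Pi(Y_z,Z_z)$ converges to a
real matrix as $z\to0$ along any ray in $\C_+$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Since $g^{-1}\Pi(Y,gZ)g=\Pi(g^{-1}Y,Z)$, we may take $g=I$. For $a=\Pi v$ we have
$0\geq\kf(v-a)\geq c|a|^2-2|v||a|-|v|^2$, whence $|a|\leq3|v|/c$.

(ii) The matrix $q'=I+(q-I)\Pi$ is the identity on $Y$ and equals $q$ on $Z$. So
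$\Pi(Y,qZ)=q'\Pi q'^{-1}$ and $\det(Y|qZ)=\det q'\det(Y|Z)$.

(iii) Put $G=(\Pi-\frac12)J$. Write $Jv=a+b$ and $Jv'=a'+b'$ with $a,a'\in Z_z$ and
$b,b'\in Y_z$. Then
\[
v'^TGv=\tfrac12\big(b'^TJa+b^TJa'\big),\qquad
\Im(v^*Gv)=\tfrac12\big(\kf(a)-\kf(b)\big)\geq0 .
\]
Thus $G$ is a symmetric matrix Herglotz function. Along a ray, $-zG(z)$ tends to the
mass at $0$ of the representing measure. This matrix is Hermitian and symmetric,
hence real.
\end{proof}

\begin{lem}\label{lem:clm}
Let $L_0,L_1$ be real Lagrangian subspaces and $g\in\tSp$. Assume that $L_0$ is
transversal to $L_1$ and to $gL_1$. If $Y\to L_0\otimes\C$ through nonpositive
subspaces and $Z\to L_1\otimes\C$ through positive ones, then
$\mu(g;Y,Z)\to\iCLM(g_sL_1,L_0;s\in[0,1])$.
\end{lem}

\begin{proof}
We use conjugate orthonormal bases of $\ker(J-i)$ and $\ker(J+i)$. The frames can be
written as $g_sZ=\binom{\alpha_s}{a_s\alpha_s}$ and $Y=\binom bI$, with $|a_s|<1$ and
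$|b|\leq1$. Then $\det(Y|g_sZ)$ is a constant multiple of
$\det\alpha_s\det(I-ba_s)$. With the principal logarithm,
\[
-\pi\mu(g;Y,Z)=\Delta\arg\det\alpha_s+\big[\Im\tr\log(I-ba_s)\big]_{s=0}^{s=1}.
\]
By transversality we may pass to the limit, choosing a real limit frame for $Z$. In
the limit $a_s\alpha_s=\bar\alpha_s$, and $ba_s$ is unitary. Let $e^{i\theta_j(s)}$ be
its eigenvalues, with $\theta_j$ continuous. We have
\[
\Delta\arg\det\alpha_s=-\tfrac12\sum_j\Delta\theta_j,\qquad
\arg(1-e^{i\theta})=\tfrac12(\theta-\pi)-\pi\lfloor\theta/2\pi\rfloor .
\]
So $\mu$ tends to the net number of eigenvalues of $ba_s$ that pass through $1$. This
is the usual description of the Maslov index of a pair. The sign is that of
\cite{CLM94,HP17}, as $g_s=e^{-\pi sJ}$ gives the value $n$.
\end{proof}

\subsection{The spectral shift measure}\label{ss:ssf}

We recall some standard facts from Weyl theory. Let $B$ be bounded and $z\in\C_+$.
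The solutions of $u'=J(B+z)u$ which are $L^2$ near $+\infty$ form, at time $t$, a
positive Lagrangian subspace. Those which are $L^2$ near $-\infty$ (or start in
$L\otimes\C$) form a negative (or nonpositive) one. These \emph{Weyl subspaces} are
holomorphic in $z$ and continuous in $B\in L^\infty$.

Let $\Pi(t)$ be the projection onto the first along the second. By variation of
constants, the kernel $G_z(t,t')$ of $(A_B-z)^{-1}$ has the one-sided limits $\Pi(t)J$
and $(\Pi(t)-I)J$ on the diagonal. By the Sobolev inequality,
\begin{equation}\label{eq:kernel}
\sup_t\int\big(|G_z(t,t')|^2+|G_z(t',t)|^2\big)\,dt'\leq C|\Im z|^{-2},
\end{equation}
uniformly for $B$ and nonreal $z$ in bounded sets. By the spectral theorem,
$\rho_\phi(B)(t)=\int\phi\,d\mathcal M_t$ for a nonnegative matrix measure
$\mathcal M_t$, and $\int\Im(x-z)^{-1}d\mathcal M_t(x)=\Im(\Pi(t)J)$. For fixed $z$
this is bounded in $t$, by \eqref{eq:kernel}.

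It follows that, for $V\in L^1\cap L^\infty$, $\xi$ is a signed measure with
$\int(1+x^2)^{-1}d|\xi|<\infty$. It is nonnegative if $V\geq0$. Its Poisson integral is
\begin{equation}\label{eq:poisson}
\widehat\xi(z)=\frac1\pi\int\Im\frac1{x-z}\,d\xi(x)
=\frac1\pi\int_0^1\!\!\int\Im\tr\big(\Pi_s(t)JV(t)\big)\,dt\,ds,
\end{equation}
where $\Pi_s$ belongs to $B^\infty+sV$.

Formula \eqref{eq:sf} is well known, and follows directly from the definition of the
spectral flow in \cite{Phi96}. Indeed, write $A_\lambda=A_{B_\lambda}$ and consider a
subinterval on which $\one_{[-a,a]}(A_\lambda)$ is continuous and of finite rank. Let
$f$ be the primitive of $\phi_\eps$ that vanishes at $-\infty$. For small $\eps$, the
function $\Tr(f\one_{[-a,a]})(A_\lambda)$ has derivative
$-\Tr(\dot B_\lambda\phi_\eps(A_\lambda))$. At both ends of the subinterval it equals
the rank of $\one_{[0,a]}(A_\lambda)$.

\begin{lem}\label{lem:closed}
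Let $B_\lambda=B^\infty_\lambda+V_\lambda$, where $B_\lambda^\infty$ is any $C^1$ path
in $L^\infty$ and $V_\lambda$ is $C^1$ in $L^1\cap L^\infty$. Then
\[
\int_0^1\!\!\int\tr\Big(\dot B_\lambda\rho_\phi(B_\lambda)
-\dot B_\lambda^\infty\rho_\phi(B_\lambda^\infty)\Big)\,dt\,d\lambda
=\big\langle\xi(B_1^\infty,B_1)-\xi(B_0^\infty,B_0),\phi\big\rangle,
\]
and the integral converges absolutely. In particular,
$\xi(B^\infty,B_1)=\xi(B^\infty,B_0)+\xi(B_0,B_1)$ whenever the differences of the
three coefficients are integrable.
\end{lem}

\begin{proof}
We use the Helffer--Sj\"ostrand formula
$\phi(A)=\frac1\pi\int_\C\bar\partial\tilde\phi(z)(A-z)^{-1}d^2z$. Here $\tilde\phi$ is
a compactly supported extension of $\phi$ whose $\bar\partial$-derivative vanishes to
infinite order on $\R$. By the resolvent identity and \eqref{eq:kernel}, the map
$\rho_\phi:L^\infty\to L^\infty$ is $C^1$, with derivative
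\[
\rho_\phi'[W](t)=\frac1\pi\int_\C\bar\partial\tilde\phi(z)
\int G_z(t,t')W(t')G_z(t',t)\,dt'\,d^2z .
\]
By Fubini's theorem, $\int\tr(W_1\rho_\phi'[W_2])\,dt$ converges absolutely and is
symmetric in $W_1,W_2\in L^\infty$, provided that one of them is integrable. For
$\mathcal B=B_\lambda^\infty+sV_\lambda$ this gives
\[
\int\partial_s\tr\big(\partial_\lambda\mathcal B\,\rho_\phi(\mathcal B)\big)\,dt
=\int\partial_\lambda\tr\big(V_\lambda\,\rho_\phi(\mathcal B)\big)\,dt,
\]
with integrands bounded in $L^1$. We integrate over $(\lambda,s)\in[0,1]^2$. For the
last assertion we take $B_\lambda^\infty$ constant and $V_\lambda$ affine.
\end{proof}

\begin{lem}\label{lem:jost}
Assume {\rm(M)} and let $z\in\C_+$. Let $\theta(\tau,\tau')$ be the increment of
$\arg\det\big(\kappa_z(-\tau)Y(z)\,|\,\kappa_z(\tau')Z(z)\big)$ from $(0,0)$ to
$(\tau,\tau')\in[0,\infty)^2$. Then
\[
\widehat\xi(z)=-\frac1\pi\lim_{\tau,\tau'\to\infty}\theta(\tau,\tau').
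\]
In the halfclinic case the same holds with $\tau=0$.
\end{lem}

\begin{proof}
Let $d(s,\tau,\tau')$ be the determinant obtained when $V$ is replaced by $sV$. Its two
frames span the Weyl subspaces of $B^\infty+sV\one_{[-\tau,\tau']}$ at $t=0$, so
$d\neq0$. Variation of constants and \eqref{eq:dlog} give
\[
\partial_s\log d=-\int_{-\tau}^{\tau'}\tr\big(\Pi_s(t)JV(t)\big)\,dt,
\]
where $\Pi_s$ belongs to the truncated coefficient. The function $d$ is constant on
$\{s=0\}\cup\{\tau=\tau'=0\}$. Hence $-\theta(\tau,\tau')/\pi$ is the integral
\eqref{eq:poisson} for $V\one_{[-\tau,\tau']}$. These truncations converge uniformly
to $V$, and we conclude by dominated convergence.
\end{proof}

\section{A spectral flow formula without hyperbolicity}\label{sec:proof}

In this section we assume (M). We work at $+\infty$ and omit the superscript $+$ when
only one end is involved. The statements at $-\infty$ follow from the reflection
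\eqref{eq:refl}, which changes the sign of $\kf$. Whenever $z=\eps\zeta$, the point
$\zeta\in\C_+$ is fixed, $\eps\to0^+$, and constants may depend on $\zeta$.

\subsection{The limit system}

Put $M_z=\gamma_z^\infty(p)$, $S=p^{-1}\log M_0$ and
$\Theta(t)=\gamma_0^\infty(t)e^{-tS}$. The matrix $S$ is Hamiltonian, and $\Theta$ is
symplectic and $p$-periodic. \emph{Blocks} refer to the splitting
$E^s\oplus E^c\oplus E^u$. Here $E^s$ and $E^u$ are isotropic, and $E^c$ is the
$\omega$-orthogonal of their sum. We extend the diagonal blocks $K^s,K^c,K^u$ of a
matrix $K$ by zero, and elements of $\Sp(E^c)$ by the identity. We write $S^c=S_*+N$,
so that $e^{tS_*}$ is bounded and commutes with $N$.

For small $z$, the three groups of eigenvalues of $M_z$ have holomorphic spectral
projections $\pi_j(z)$. With $C_z=\sum_j\pi_j(z)\pi_j(0)$, the matrix
$S_z=p^{-1}C_z^{-1}(\log M_z)C_z$ is block diagonal, and
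\[
\Omega_z(t)=\Theta(t)^{-1}\gamma_z^\infty(t)\,C_z\,e^{-tS_z}
\]
is $p$-periodic. All these matrices are holomorphic in $z$ and real for real $z$, and
$C_0=\Omega_0(t)=I$. By \eqref{eq:krein}, $M_z$ has no eigenvalue on the unit circle
when $z\in\C_+$, and $Z(z)$ is its stable subspace. Hence $\widetilde Z=C_z^{-1}Z(z)$ is
$S_z$-invariant, and it is the sum of $E^s\otimes\C$ and a subspace of $E^c\otimes\C$.
We put
\[
\Psi^\infty(t)=\Theta(t)^{-1}\gamma_z^\infty(t)Z(z)=\Omega_z(t)e^{tS_z}\widetilde Z .
\]
The span of this frame is positive and periodic in $t$.

A \emph{grading} of a flag $(F_r)$ is a real diagonalisable matrix $X$ such that $F_r$
is the sum of its eigenspaces with eigenvalues $\geq r/2$. Expanding in
eigenprojections, we see that for two gradings of the same flag
\begin{equation}\label{eq:grad}
s^{X'}s^{-X}\ \text{ converges to a real invertible matrix as } s\to0,\ \Re s>0 .
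\end{equation}

\begin{lem}\label{lem:model}
\begin{enumerate}
\item[\rm(a)] The flag $(F_r)$ does not depend on the basis and is preserved by
$e^{tS}$ and $e^{tS_*}$. It has a block diagonal Hamiltonian grading $X$.
\item[\rm(b)] As $z\to0$ in $\C_+$, the subspace $(z/i)^XZ(z)$ converges to a positive
subspace $Z_0$.
\item[\rm(c)] For $z=\eps\zeta$ and small $\eps$, the span of $\eps^X\Psi^\infty(t)$ is
$c$-positive, with $c$ independent of $t\geq0$ and of $\eps$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Write $Z(i\eps)=h_\eps\ker(J-i)$ with $h_\eps\in\Sp$. For real $v$,
\[
|h_\eps^{-1}v|^2=2\sup_{0\neq a\in Z(i\eps)}\frac{|v^TJa|^2}{\kf(a)} .
\]
Let $u=\gamma^\infty_{i\eps}a$, so that $\kf(a)=2\eps\|u\|^2$, the norm being taken on
$[0,\infty)$. Let $\mathcal A$ denote the expression $-J\frac d{dt}-B^+$. For real
$\varphi\in W^{1,2}$ we have $(\varphi^TJu)'=((\mathcal A-i\eps)\varphi)^Tu$. Therefore
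\begin{equation}\label{eq:test}
|h_\eps^{-1}\varphi(0)|^2\leq\eps^{-1}\|\mathcal A\varphi\|^2+\eps\|\varphi\|^2 .
\end{equation}

We claim that $|h_\eps^{-1}v|^2=O(\eps^r)$ for each basis vector $v$ of weight $r$. Let
$\chi$ be a smooth cut-off function equal to $1$ near $0$. For $v\in E^s$ we take
$\varphi=\gamma_0^\infty v$, and for $v\in E^u$ we take $\varphi=\chi v$. For a Jordan
chain of length $k$ and a smooth scalar function $f$,
\begin{equation}\label{eq:chain}
\varphi=\Theta e^{tS_*}\sum_{j=0}^{k-1}f^{(k-1-j)}N^jx\qquad\text{satisfies}\qquad
\mathcal A\varphi=-f^{(k)}J\Theta e^{tS_*}x .
\end{equation}
Given $v=N^jx$, let $l=k-1-j$, $T=\eps^{-1/k}$ and $f(t)=t^l\chi(t/T)/l!$. Then
$\varphi(0)=v$, $\|\varphi\|^2=O(T^{2l+1})$ and
$\|\mathcal A\varphi\|^2=O(T^{2l+1-2k})$. The right-hand side of \eqref{eq:test} is
$O(\eps^{1-(2l+1)/k})=O(\eps^r)$, which proves the claim.

Let $X_0$ be the grading which is diagonal in our basis. By the claim,
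$h_\eps^{-1}\eps^{-X_0}$ is bounded. The weights sum to zero, so this matrix has
determinant $1$, and its inverse is bounded too. Consequently
\[
F_r=\{v:\ |h_\eps^{-1}v|=O(\eps^{r/2})\},
\]
which does not involve the basis. Since $e^{tS}$ and $e^{tS_*}$ map our basis to bases
of the same kind, they preserve the flag.

From $|\omega(v,v')|\leq|h_\eps^{-1}v||h_\eps^{-1}v'|$ we get $\omega(F_r,F_{>-r})=0$.
The weights are symmetric about $0$, so $F_{>-r}$ is the $\omega$-orthogonal of $F_r$.
A symplectic basis of $E^c$ adapted to the isotropic flag $F_r\cap E^c$, $r>0$, now
gives $X$ on $E^c$. We put $X=\frac12$ on $E^s$ and $X=-\frac12$ on $E^u$.

(b) By \eqref{eq:grad}, $\eps^Xh_\eps$ is bounded in $\Sp$. So $\eps^XZ(i\eps)$ stays in
a compact set of positive subspaces. Near $0$ the eigenprojections of $M_z$ are
branches of functions meromorphic in a root of $z$ \cite[Chapter II, \S1]{Kat80}. On
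a small upper half-disc, $Z(z)$ is the range of a fixed sum of such branches. As the
weights are rational, $(z/i)^XZ(z)$ has Pl\"ucker coordinates that are meromorphic in
a root of $z$. It therefore converges, and the limit is positive because this is so
along $z=i\eps$.

(c) By (b), $\eps^XZ(\eps\zeta)\to(\zeta/i)^{-X}Z_0$. These limits are graphs of
contractions $\ker(J-i)\to\ker(J+i)$ that depend holomorphically on $\zeta\in\C_+$. The
contraction is strict for $\zeta=i$, hence for all $\zeta$ by the maximum principle.
This proves (c) for $t=0$.

For $0\leq t\leq p$, the span of $\eps^X\Psi^\infty(t)$ is the image of $\eps^XZ(z)$ under
\[
\eps^X\Theta(t)^{-1}\gamma_z^\infty(t)M_z^{-1}\eps^{-X}
=\eps^X\big(e^{(t-p)S}+O(\eps)\big)\eps^{-X}.
\]
This matrix is bounded, because $e^{tS}$ preserves the flag and
$|\eps^{\pm X}|=O(\eps^{-1/2})$. It does not decrease $\kf$, by \eqref{eq:krein}. This
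proves (c) on $[0,p]$, and periodicity gives the rest.
\end{proof}

For $\ell>0$ let $D(\ell)=\ell^{\,mX^c}\in\Sp(E^c)$. On $E^c$ the weights have modulus at
most $(m-1)/m$, and $N$ raises them by at least $2/m$. Thus
$|D(\ell)^{-1}ND(\ell)|\leq C/\ell$ for $\ell\geq1$, and
\begin{equation}\label{eq:D}
|D(\ell)^{\pm1}|\leq C\ell^{(m-1)/2},\qquad |D(\ell)^{-1}e^{tS^c}D(\ell)|\leq C
\qquad(\ell\geq1,\ |t|\leq\ell).
\end{equation}

\subsection{Construction of the geometrical index}

We first separate the hyperbolic and the central directions of \eqref{eq:lin}.

\begin{lem}\label{lem:P}
There is a locally Lipschitz path $P:[0,\infty)\to\Sp$ with $P(t)\to I$ such that the
substitution $u=\Theta Py$ transforms \eqref{eq:lin} into $y'=(S+K(t))y$, where $K$ is
Hamiltonian and block diagonal. Moreover,
\[
b=|P-I|+|P'|+|K|\qquad\text{satisfies}\qquad\int_0^\infty(1+t)^{m-1}b(t)\,dt<\infty .
\]
\end{lem}

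\begin{proof}
The function $\Theta^{-1}u$ solves the system with matrix $S+J\Theta^TV\Theta$. Consider
the induced equation on the manifold of isotropic subspaces of dimension $\dim E^s$.
In a chart centred at $E^u$ (resp.\ $E^s$) it reads $h'=\Lambda h+O(|h|^2+|V(t)|)$,
where the spectrum of $\Lambda$ lies in the open left (resp.\ right) half-plane.

Fix a large $t_0$. Near $E^u$ we solve forwards from $h(t_0)=0$. Near $E^s$ we solve
backwards from $h(T)=0$ and let $T\to\infty$ along a subsequence. By Gronwall's
inequality we obtain two solutions on $[t_0,\infty)$ with
\[
|h(t)|\leq C\int_{t_0}^\infty e^{-c|t-t'|}|V(t')|\,dt',\qquad |h'|\leq C(|h|+|V|).
\]
By (M), $h\to0$, and $h$ and $h'$ have a finite moment of order $m-1$.

The orbit of $(E^s,E^u)$ under $\Sp$ is open among the pairs of isotropic subspaces of
this dimension. A smooth local section of the orbit map through $I$ gives a path
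$P(t)$ that carries $(E^s,E^u)$ to our pair of solutions. The flow of the equation for
$y$ preserves $E^s$ and $E^u$. Being symplectic, it also preserves $E^c$. So
\[
K=P^{-1}(S+J\Theta^TV\Theta)P-P^{-1}P'-S
\]
is block diagonal, and the bound on $b$ follows. On $[0,t_0]$ we extend $P$ by solving
the equation $K=0$.
\end{proof}

We lift $P$ to $\tSp$ so that $P(t)\to1$. Note that
$|P(t)-I|\leq\int_t^\infty b=o(t^{1-m})$. Let $\eta$ and $\eta^c$ be the fundamental
matrices of the systems with matrices $S+K$ and $S^c+K^c$, and put
$\kappa^c(t)=\eta^c(t)^{-1}e^{tS^c}$. We lift these three paths so that they start at
$1$.

\begin{lem}\label{lem:Gamma}
There are $\Gamma^c\in\tSp$ and a path $q(t)\to1$ in $\tSp$, both lying over
$\Sp(E^c)$, such that
\begin{equation}\label{eq:lev}
\kappa^c(t)=\Gamma^c\,D(1+t)\,q(t)\,D(1+t)^{-1}.
\end{equation}
Moreover, $\kappa_0(t)U\to\Gamma^+U$ with $\Gamma^+=P(0)\Gamma^c$.
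\end{lem}

\begin{proof}
Write $D=D(1+t)$. On $E^c$, the matrix $D^{-1}(\kappa^c)^{-1}$ solves
\[
x'=\Big(-\frac{mX^c}{1+t}+D^{-1}e^{-tS^c}K^ce^{tS^c}D\Big)x ,
\]
and the second term is integrable by \eqref{eq:D}. We apply Levinson's asymptotic
theorem \cite[Theorem 1.3.1]{Eas89} in the following form: if $\Lambda(t)$ is real and
diagonal, the differences of its diagonal entries do not change sign, and $R\in L^1$,
then $x'=(\Lambda+R)x$ has a fundamental matrix $(I+o(1))\exp\int_0^t\Lambda$. This
gives \eqref{eq:lev} in $\mathrm{GL}(E^c)$, with $q(t)\to I$.

Let $\#$ denote the adjoint with respect to $\omega$, and let
$a=(\Gamma^c)^\#\Gamma^c$. As $\kappa^c$ and $D$ are symplectic, $D^{-1}aD\to I$. So
$a-I$ raises the weights strictly and is nilpotent. The binomial series defines
$a^{-1/2}$ as a polynomial in $a$, and $D^{-1}a^{-1/2}D\to I$. We may therefore replace
$\Gamma^c$ by the symplectic matrix $\Gamma^ca^{-1/2}$, and then $q$ is symplectic too.
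We lift $q$ so that $q(t)\to1$, and $\Gamma^c$ so that \eqref{eq:lev} holds in $\tSp$.

Next, $\kappa_0(t)=P(0)\eta(t)^{-1}P(t)^{-1}e^{tS}$. Order the blocks by
$E^u<E^c<E^s$. Let $\mathfrak l$ be the algebra of block diagonal Hamiltonian matrices
that vanish on $E^c$. For large $t$ we can write
$P(t)^{-1}=e^{\beta_1}e^{\beta_2}e^{\beta_3}$ with Hamiltonian matrices
$\beta_j=o(t^{1-m})$. Here $\beta_1$ lowers the blocks strictly,
$\beta_2\in\mathfrak{sp}(E^c)$, and $\beta_3$ is the sum of an element of $\mathfrak l$
and of a matrix that raises the blocks strictly.

We have $\exp(e^{-tS}\beta_3e^{tS})\in U$. Also, $\eta^{-1}e^{tS}$ is the product of
$\kappa^c$ and of an element of the connected subgroup with Lie algebra $\mathfrak l$.
This subgroup lies in $U$ and commutes with $\exp\mathfrak{sp}(E^c)$. Hence
\[
\kappa_0(t)U=P(0)\exp(\eta^{-1}\beta_1\eta)\,\Gamma^cD\tilde qD^{-1}\,U,\qquad
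\tilde q=q\exp\big(D^{-1}e^{-tS^c}\beta_2e^{tS^c}D\big).
\]
The stable block of $\eta$ and the inverse of its unstable block decay exponentially,
while $(\eta^c)^{\pm1}$ grow at most polynomially. So $\eta^{-1}\beta_1\eta\to0$.

By \eqref{eq:D}, $\tilde q\to1$. We factor $\tilde q=e^{\beta_4}e^{\beta_5}$ with
$\beta_4,\beta_5\to0$ in $\mathfrak{sp}(E^c)$, where $\beta_4$ (resp.\ $\beta_5$) lies in
the sum of the eigenspaces of $\operatorname{ad}X$ with eigenvalues $\leq0$ (resp.\
$>0$). Then $D\beta_4D^{-1}\to0$ and $De^{\beta_5}D^{-1}\in U$, which proves the
convergence.
\end{proof}

We call \emph{admissible} a holomorphic family $\cY(z)$, $z\in\C_+$, of nonpositive
Lagrangian subspaces.

\begin{lem}\label{lem:U}
If $g\in U$ and $\cY$ is admissible, then $\mu(g;\cY(z),Z(z))\to0$ for $z=\eps\zeta$.
\end{lem}

\begin{proof}
By \eqref{eq:cocycle} we may assume that $g=e^\beta$, where either $\beta$ raises the
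weights strictly or $\beta\in\mathfrak l$. By \eqref{eq:dlog},
\[
\mu(e^\beta;\cY,Z)=-\frac1\pi\int_0^1\Im\tr(\Pi_s\beta)\,ds,\qquad
\Pi_s=\Pi(e^{-s\beta}\cY,Z).
\]
By Lemma \ref{lem:model}(c) and Lemma \ref{lem:proj}(i), $\eps^X\Pi_s\eps^{-X}$ is
bounded. In the first case $\eps^X\beta\eps^{-X}\to0$, and we are done.

In the second case $C_z\beta C_z^{-1}$ preserves $Z(z)$, so
$\tr(\Pi_sC_z\beta C_z^{-1})=\tr\beta^s$ is real. Moreover
$\beta-C_z\beta C_z^{-1}=zW+O(\eps^2)$ with $W$ real, and $|\Pi_s|=O(1/\eps)$. We
conclude by Lemma \ref{lem:proj}(iii) and dominated convergence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:def}]
Part (a) is Lemma \ref{lem:Gamma}. We prove (b) for an arbitrary $g\in\tSp$ in place
of $\Gamma$. Let $s=z/i$ and let $X^\pm$ be the gradings at the two ends. In the
halfclinic case $X^-$ is any Hamiltonian grading of $(F_r^-)$, so that $X^-=\frac12$ on
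$L$. By Lemma \ref{lem:model}(b) we can choose the frames so that $s^{X^-}Y(z)$ and
$s^{X^+}Z(z)$ converge to frames.

Any two isotropic flags are adapted to a common symplectic basis (this is the Bruhat
decomposition of $\Sp$; cf.\ \cite[Chapter 6]{AB08}). So $(F_r^-)$ and $(gF_r^+)$ have
Hamiltonian gradings $X_1$ and $X_2$ that are diagonal in one symplectic basis. Let
$r_1(v)/2$ and $r_2(v)/2$ be their eigenvalues on the basis vector $v$. Conjugate
basis vectors have opposite eigenvalues, and therefore
\[
\nu(g)=\sum_v\max\{0,\min(r_1(v),r_2(v))\}=a-\sigma,
\]
where
\[
a=\tfrac14\sum_v\big(|r_1(v)|+|r_2(v)|\big),\qquad
\sigma=\tfrac14\sum_v|r_2(v)-r_1(v)| .
\]
The number $a$ does not depend on $g$.

By \eqref{eq:grad}, the frames $Y_s=s^{X_1}Y(z)$ and $Z_s=s^{X_2}gZ(z)$ converge to
frames $Y_*$ and $Z_*$. The limits in \eqref{eq:grad} are real and symplectic here. So
$Z_*$ is positive, and $Y_*$ is negative or, in the halfclinic case, spans
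$L\otimes\C$. With $\Xi=X_2-X_1$ we have
\[
\det(Y(z)\,|\,gZ(z))=\det(s^\Xi Y_s\,|\,Z_s).
\]
The least eigenvalue of $\Xi$ on $\bigwedge^n\C^{2n}$ is $-\sigma$. Hence
$s^\sigma\bigwedge^n(s^\Xi Y_s)$ tends to the component $y$ of $\bigwedge^nY_*$ in the
corresponding eigenspace.

We claim that $y\neq0$. Choose complementary coordinate Lagrangian subspaces $L_\leq$
and $L_\geq$ on which $\Xi\leq0$ and $\Xi\geq0$. A negative subspace is transversal to
$L_\geq\otimes\C$, so its Pl\"ucker coordinate along $\bigwedge^nL_\leq$ is nonzero. In
the halfclinic case we may take $L_\leq=L$, because $X_2\leq\frac12$. This proves the
claim.

Taking $s$ real, we see that $y$ represents a limit of nonpositive subspaces. This
limit is transversal to $Z_*$. We have shown that
\[
\det(Y(z)\,|\,gZ(z))=c_g\,s^{\nu(g)-a}(1+o(1)),\qquad c_g\neq0 .
\]
Now $-\pi\mu(g;Y(z),Z(z))$ is a continuous determination of the argument of
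$\det(Y|gZ)/\det(Y|Z)$, and \eqref{eq:iota} follows.

For (c), the groups $U^\pm$ preserve the flags, so $\nu(\Gamma)$ is well defined. By
\eqref{eq:cocycle} and Lemma \ref{lem:U}, applied at each end, a change of
representatives alters the left-hand side of \eqref{eq:iota} by $o(1)$ along every
ray.
\end{proof}

\subsection{Removing the spectral parameter}

By Lemma \ref{lem:jost}, the spectral side is governed by $\kappa_z$, whereas the
geometrical index is defined by $\kappa_0$. The next proposition compares the two and
is the main step of the proof.

\begin{prop}\label{prop:key}
Let $\cY$ be admissible. For $z=\eps\zeta$,
\[
-\frac1\pi\,\Delta_{t\in[0,\infty)}\arg\det\big(\cY(z)\,|\,\kappa_z(t)Z(z)\big)
=\mu\big(\Gamma^+;\cY(z),Z(z)\big)+o(1).
\]
\end{prop}

\begin{proof}
By Lemma \ref{lem:U} we may take $\Gamma^+=P(0)\Gamma^c$. Let $\ell=\eps^{-1/m}$ and
$Q=\Theta^T\Theta$, and write $\Omega=\Omega_z(t)$. The frame
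$\Phi(t)=P(t)^{-1}\Theta(t)^{-1}\gamma_z(t)\cY$ solves
\begin{equation}\label{eq:Phi}
\Phi'=\big(S+K+zJP^TQP\big)\Phi .
\end{equation}
For each $t\geq0$ it is an admissible family, by \eqref{eq:krein}.

\emph{Step 1: an approximate solution.} For $0\leq T\leq\ell-1$ let
\[
R_T(t)=\begin{cases}e^{tS^c}\kappa^c(t)^{-1}\kappa^c(T)e^{-tS^c},&t\leq T,\\
I,&t\geq T,\end{cases}\qquad\quad
\Psi_T(t)=\Omega\,R_T(t)\,e^{tS_z}\widetilde Z .
\]
For $t\leq T$, formula \eqref{eq:lev} gives
\[
R_T(t)D(\ell)=e^{tS^c}D(1+t)\cdot q(t)^{-1}\,D\Big(\frac{1+T}{1+t}\Big)\,q(T)\,
D\Big(\frac\ell{1+T}\Big)\cdot D(\ell)^{-1}e^{-tS^c}D(\ell),
\]
which is $O(\ell^{(m-1)/2})$ by \eqref{eq:D}. Thus the block diagonal symplectic matrix
$g=R_T(t)\eps^{-X}$ satisfies, uniformly in $t\geq0$ and $T$,
\begin{equation}\label{eq:g}
|g^{\pm1}|\leq C\eps^{-1/2},\qquad
\big|g^{\pm1}|_{E^c}\big|\leq C\ell^{(m-1)/2}=C(\eps\ell)^{-1/2}.
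\end{equation}

Since $\Omega=I+O(\eps)$, the matrices $g^{-1}\Omega^{\pm1}g$ and
$\eps^X\Omega^{\pm1}\eps^{-X}$ are bounded. Compare $g^{-1}(\Omega-I)g$ with
$\eps^X(\Omega-I)\eps^{-X}$. The blocks that do not involve $E^c$ coincide, and the
others are $O(\ell^{-1/2})$ by \eqref{eq:g}. Hence
$g^{-1}\Omega g=q_1\eps^X\Omega\eps^{-X}$ with $q_1=I+O(\ell^{-1/2})$, that is,
\begin{equation}\label{eq:Psi}
\Psi_T(t)=g\,q_1\,\eps^X\Psi^\infty(t).
\end{equation}
By Lemma \ref{lem:model}(c), the span of $g^{-1}\Psi_T(t)$ is uniformly positive for
small $\eps$. So the continuous function $d(t,T)=\det(\Phi(t)|\Psi_T(t))$ does not
vanish. By Lemma \ref{lem:proj}(i), the projection $\Pi=\Pi(\Phi(t),\Psi_T(t))$ satisfies
\begin{equation}\label{eq:Pi}
|g^{-1}\Pi g|\leq C,\qquad|\Pi|\leq C/\eps .
\end{equation}

Fix $\delta\in(0,1)$. By \eqref{eq:lev},
\begin{equation}\label{eq:q2}
\kappa^c(\delta\ell)=\Gamma^c\eps^{-X}q_2\,\eps^X,\qquad
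q_2=D(\delta+\ell^{-1})\,q(\delta\ell)\,D(\delta+\ell^{-1})^{-1}\to1\ \text{ in }\tSp .
\end{equation}

\emph{Step 2: the error.} Let $T=\delta\ell$. We claim that
\begin{equation}\label{eq:err}
\limsup_{\eps\to0}\big|\Delta_{t\in[0,\infty)}\arg d(t,\delta\ell)\big|\leq C\delta,
\end{equation}
with $C$ independent of $\delta$. Put $R=R_T$ and $\Sigma=S_z^c-S^c=O(\eps)$. We have
\[
\Omega'=(S+zJQ)\Omega-\Omega S_z,\qquad R'=(S^c+\one_{t<T}K^c)R-RS^c .
\]
The matrix in \eqref{eq:Phi} is traceless. So \eqref{eq:dlog} gives
$\partial_t\log d=\sum_{j=1}^4\tr(\Pi\mathcal E_j)$, where
\begin{align*}
\mathcal E_1&=-\Omega(K^s+K^u)\Omega^{-1},&
\mathcal E_2&=-\one_{t>T}\,\Omega K^c\Omega^{-1},\\
\mathcal E_3&=\Omega(R\Sigma R^{-1}-\Sigma)\Omega^{-1},&
\mathcal E_4&=\Omega K\Omega^{-1}-K-zJ(P^TQP-Q).
\end{align*}

The span of $\Omega^{-1}\Psi_T$ is the sum of $E^s\otimes\C$ and a subspace of
$E^c\otimes\C$. So $\mathcal E_1$ preserves the range of $\Pi$, and
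$\tr(\Pi\mathcal E_1)=-\tr K^s$ is real.

By \eqref{eq:g} and \eqref{eq:Pi},
\[
\int_0^\infty|\tr(\Pi\mathcal E_2)|\,dt\leq C\ell^{m-1}\int_{\delta\ell}^\infty b
\leq C\delta^{1-m}\int_{\delta\ell}^\infty t^{m-1}b(t)\,dt\longrightarrow0 .
\]

The term $\mathcal E_3$ vanishes for $t>T$. Since
$g^{-1}R\Sigma R^{-1}g=\eps^X\Sigma\eps^{-X}$, the same bounds give
$|\tr(\Pi\mathcal E_3)|\leq C\eps(\eps\ell)^{-1}=C/\ell$. Its integral is at most
$C\delta$.

Finally, $\mathcal E_4=zW(t)+O(\eps^2b(t))$, where $W$ is real, independent of $z$, and
$|W|\leq Cb$. So $|\tr(\Pi\mathcal E_4)|\leq Cb$. By dominated convergence,
\eqref{eq:err} follows once we know that $\Im(z\Pi)\to0$ for each fixed $t$.

Let $R_\infty=e^{tS^c}\kappa^c(t)^{-1}\Gamma^ce^{-tS^c}\in\Sp$, which does not depend on
$z$. By \eqref{eq:q2} and \eqref{eq:D}, $g=R_\infty\eps^{-X}q_3$ with $q_3\to I$. Let
$\Pi^0=\Pi(\Phi(t),R_\infty\Psi^\infty(t))$. By \eqref{eq:Psi} and Lemma
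\ref{lem:proj}(ii),
\[
\eps^XR_\infty^{-1}(\Pi-\Pi^0)R_\infty\eps^{-X}\to0,\qquad\text{hence}\qquad
z(\Pi-\Pi^0)\to0 .
\]
Lemma \ref{lem:proj}(iii) applies to $\Pi^0$ and gives $\Im(z\Pi^0)\to0$. This proves
\eqref{eq:err}.

\emph{Step 3: the value at $t=0$.} We have $R_T(0)=\kappa^c(T)$. By \eqref{eq:Psi} and
Lemma \ref{lem:proj}(ii), uniformly in $T$,
\[
d(0,T)=\det\big(P(0)^{-1}\cY\,|\,\kappa^c(T)Z\big)\big(1+O(\ell^{-1/2})\big).
\]
Using \eqref{eq:q2}, \eqref{eq:cocycle} and Lemma \ref{lem:proj}(ii) again, we obtain
\[
\Delta_{T\in[0,\delta\ell]}\arg d(0,T)=-\pi\mu\big(\Gamma^c;P(0)^{-1}\cY,Z\big)+o(1).
\]
For $t\geq\delta\ell$, the function $d(t,T)$ does not depend on $T\in[0,\delta\ell]$. So
the increment of $\arg d(t,0)$ over $[0,\infty)$ is the sum of the last increment and
of the one in \eqref{eq:err}. As $\delta$ is arbitrary,
\begin{equation}\label{eq:d0}
\Delta_{t\in[0,\infty)}\arg d(t,0)=-\pi\mu\big(\Gamma^c;P(0)^{-1}\cY,Z\big)+o(1).
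\end{equation}

\emph{Step 4: conclusion.} Fix $z$ and consider the nonvanishing function
\[
\det\big(P(t)\Phi(t)\,|\,P(t+\tau)\Psi^\infty(t)\big),\qquad t\geq0,\quad\tau\in[0,\infty].
\]
It equals $d(t,0)$ for $\tau=0$ and $\det(\cY|\kappa_z(t)Z)$ for $\tau=\infty$. At $t=0$,
the increment of its argument from $\tau=\infty$ to $\tau=0$ is
$-\pi\mu(P(0);\cY,Z)$. As $t\to\infty$ this increment tends to $0$, by Lemma
\ref{lem:proj}(ii). So the left-hand side of the proposition equals
\[
\mu(P(0);\cY,Z)-\frac1\pi\Delta_{t\in[0,\infty)}\arg d(t,0),
\]
and we conclude by \eqref{eq:d0} and \eqref{eq:cocycle}.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[\bf Proof of Theorem \ref{thm:1}]
We first show that, for $z=\eps\zeta$,
\begin{equation}\label{eq:abel}
\widehat\xi(z)=\mu(\Gamma;Y(z),Z(z))+o(1).
\end{equation}
In the halfclinic case this follows from Lemma \ref{lem:jost} and Proposition
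\ref{prop:key} with $\cY=L\otimes\C$.

On the line, $\kappa_z(-\tau)Y(z)$ is a Weyl subspace of a truncation of $B$. As
$\tau\to\infty$ it converges to the Weyl subspace $\cY(z)$ of $B$ at $-\infty$, which is
admissible. In Lemma \ref{lem:jost} we let first $\tau$ and then $\tau'$ tend to
infinity. Proposition \ref{prop:key} gives
\begin{align*}
\widehat\xi(z)&=-\tfrac1\pi\Delta_{\tau\geq0}\arg\det\big(\kappa_z(-\tau)Y|Z\big)
+\mu(\Gamma^+;\cY,Z)+o(1)\\
&=\mu(\Gamma^+;Y,Z)-\tfrac1\pi\Delta_{\tau\geq0}\arg\det\big(\kappa_z(-\tau)Y|\Gamma^+Z\big)+o(1).
\end{align*}
The second equality holds because $\det(\kappa_z(-\tau)Y|\Gamma_s^+Z)\neq0$ for all
$\tau$ and $s$. We now apply Proposition \ref{prop:key} at $-\infty$, with the positive
family $\Gamma^+Z(z)$. It replaces the last increment by
$\mu((\Gamma^-)^{-1};Y,\Gamma^+Z)+o(1)$, and \eqref{eq:cocycle} yields \eqref{eq:abel}.

Define $\xi_\eps$ by $\langle\xi_\eps,\phi\rangle=\langle\xi,\phi_\eps\rangle$. Its
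Poisson integral is $\widehat\xi(\eps\zeta)$. By \eqref{eq:abel} and \eqref{eq:iota},
this converges for every $\zeta\in\C_+$ to the Poisson integral of the step function
\[
\iota(w)+(\nu(w)-\nu_\infty)\one_{(0,\infty)} .
\]
For measures of one sign, such convergence implies vague convergence, by Helly's
theorem and the uniqueness of the Herglotz representation.

In general, let $B'=B^\infty-|V|I$, which also satisfies (M). By Lemma
\ref{lem:closed}, $\xi=\xi(B^\infty,B')+\xi(B',B)$. The first summand is nonpositive and
the second is nonnegative. The rescaled Poisson integrals of $\xi$ and of
$\xi(B^\infty,B')$ converge to those of step functions, so the same holds for
$\xi(B',B)$. Both rescaled summands therefore converge vaguely, and \eqref{eq:main}
follows.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:2}]
By Lemma \ref{lem:closed}, the integral in Definition \ref{def:spec} equals
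$\langle\xi(B_1^\infty,B_1)-\xi(B_0^\infty,B_0),\phi_\eps\rangle$. We apply Theorem
\ref{thm:1} to $w_0$ and to $w_1$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:3}]
We use \eqref{eq:chain} for a chain of length $m=m^+$, taking for $f$ a translated and
dilated bump function. Then $\|\varphi\|\geq c\|f\|$. So there is $C_0>0$ such that every
interval of length $\ell$ in $(0,\infty)$ supports a function $\varphi$ with
$\|\varphi\|=1$ and $\|A_{B^\infty}\varphi\|\leq C_0\ell^{-m}$.

Let $\ell_k\to\infty$ so fast that the intervals $I_k=[k\ell_k,4k\ell_k]$ are disjoint,
and put $\eps_k=8C_0\ell_k^{-m}$. Choose $v$ smooth and supported in $\bigcup_kI_k$, with
$0\leq v\leq\eps_k$ on $I_k$ and $v=\eps_k$ on $[2k\ell_k,3k\ell_k]$. For fixed $k$, the
integral $\int_{I_k}\varpi v$ tends to $0$ as $\ell_k\to\infty$. So we may assume that it
is at most $2^{-k}$.

Divide $[2k\ell_k,3k\ell_k]$ into $k$ intervals of length $\ell_k$. Let $I'$ be one of
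them, let $\varphi$ be the corresponding function, and let $A_s=A_{B^\infty+svI}$ with
$\frac12\leq s\leq1$. Then $\|(A_s+s\eps_k)\varphi\|\leq\eps_k/8$. By Chebyshev's
inequality, the spectral measure of $\varphi$ for $A_s$ gives mass at least $3/4$ to
$[-\frac54\eps_k,-\frac14\eps_k]$. If $c_0>0$ is the minimum of $\phi$ on
$[-\frac54,-\frac14]$, then
\[
\int_{I'}\tr\rho_{\phi_{\eps_k}}(B^\infty+svI)\,dt
=\Tr\big(\one_{I'}\phi_{\eps_k}(A_s)\one_{I'}\big)
\geq\langle\phi_{\eps_k}(A_s)\varphi,\varphi\rangle\geq\frac{3c_0}{4\eps_k}.
\]
We multiply by $v=\eps_k$, sum over the $k$ intervals and integrate in $s$. This gives
$\langle\xi,\phi_{\eps_k}\rangle\geq3c_0k/8$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor:1}]
We take $p$ small, so that $\Theta=I$. There is no central block, so $\Gamma^+=P(0)$.
It is represented by the path $P(\tau)$, with $\tau$ running from $\infty$ to $0$.
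Moreover $P(\tau)F_1^+$ is the stable subspace $E^s(\tau)$ of \cite{HP17}. The same
holds at $-\infty$. Hence $\nu(w)=\dim\ker A_B$, and the geometrical index of
\cite{HP17} equals $\iCLM(\Gamma_sF_1^+,F_1^-)$.

The subspaces $Z(z)$ and $Y(z)$ extend holomorphically to a neighbourhood of $0$. They
are real Lagrangian for real $z$, with $Z(0)=F_1^+$ and $Y(0)=F_1^-$. By analyticity,
$Y(-\eps)$ is transversal to $Z(-\eps)$ and to $\Gamma Z(-\eps)$ for small $\eps>0$. Lemma
\ref{lem:clm} and \eqref{eq:iota} then give
$\iota(w)=\iCLM(\Gamma_sZ(-\eps),Y(-\eps))$ for small $\eps$.

As $\eps$ increases from $0$, the subspace $Z(-\eps)$ turns in the positive direction,
its crossing form being the squared $L^2$ norm of the solution. In the same way
$Y(-\eps)$ turns in the negative direction, or is constant. So the endpoints of our
path of pairs move with a negative definite crossing form, and such a perturbation does
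not change $\iCLM$ \cite{CLM94}. The two geometrical indices therefore agree.

All the operators involved are Fredholm. By \eqref{eq:sf},
$\ispec(w)=-\spfl(A_{B^\infty+sV};s\in[0,1])$, which is the relative Morse index, and
\[
\irs(w_\lambda;\lambda\in[0,1])=-\spfl(A_{B_\lambda})+\spfl(A_{B_\lambda^\infty}).
\]
The stable and unstable subspaces of $B_\lambda^\infty$ at $t=0$ are
$E^s_\lambda(+\infty)$ and $E^u_\lambda(-\infty)$. So $-\spfl(A_{B^\infty_\lambda})$ is
the last term of \eqref{eq:HP}, by the comparison of crossing forms in \cite{Wat15}
(cf.\ also \cite[Proposition 3.7]{HP17}); the jump of the coefficient at $t=0$ plays no
role there. In the halfclinic case $L$ takes the place of the unstable subspaces.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor:2}]
The weight $0$ does not occur, so $F^\pm_{>0}$ are Lagrangian by Lemma
\ref{lem:model}(a). The positive subspace $Z_0$ is transversal to the sum of the
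eigenspaces of $X$ with negative eigenvalues, which is a real Lagrangian subspace. So
Lemma \ref{lem:model}(b) gives $Z(z)\to F^+_{>0}\otimes\C$, and likewise
$Y(z)\to F_{>0}^-\otimes\C$. The condition $\nu(w)=\nu_\infty=0$ says that $F^-_{>0}$ is
transversal to $\Gamma F^+_{>0}$ and to $F^+_{>0}$. The result follows from Lemma
\ref{lem:clm}, formula \eqref{eq:iota} and Theorem \ref{thm:1}.
\end{proof}

\end{document}
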